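\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bad}{\mathrm{Bad}}

\begin{document}
\title{Multiple phase transitions and the critical curve of finitary random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

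\begin{abstract}
In this paper, we show that finitary random interlacements $\FI^{u,T}$ need not have a critical fiber length. Every finitely generated group containing $\Z^2$ or a nonabelian free group has Cayley graphs on which, at a fixed intensity $u$, the infinite cluster appears and disappears any prescribed number of times as $T$ grows. This follows from a formula for the critical intensity, valid up to a logarithmic factor uniformly over symmetric finite range walks on $\Z^d$, $d\ge2$, and on torsion-free non-amenable groups. We also find all the limiting critical curves on these groups: in logarithmic coordinates, they are exactly the functions with slopes in $[-1,1/2]$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Random interlacements, due to Sznitman \cite{Szn}, are a Poisson cloud of doubly infinite random walk trajectories. Finitary random interlacements (FRI) are the analogous cloud of geometrically killed walks, called fibers. Bowen \cite{Bow} defined them on Cayley graphs in his work on the Gaboriau--Lyons problem. The model has two parameters, the intensity $u>0$ and the mean fiber length $T>0$.

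Let $\Gamma$ be an infinite finitely generated group with identity $o$. By a \emph{walk} on $\Gamma$ we mean a symmetric probability measure $\mu$ whose support is a finite generating set not containing $o$. The uniform measure on such a set gives simple random walk on the Cayley graph. Each vertex emits a Poisson number of fibers with mean $u/(T+1)$, and $\FI^{u,T}$ is the graph traced by all of them. (The intensity used in \cite{Bow,PYZ} is ours divided by the degree.) We say that $\FI^{u,T}$ \emph{percolates} if it has an infinite cluster, an event of probability $0$ or $1$. The model increases with $u$, so it has a \emph{critical curve}
\[
u_c(T)=\inf\{u>0:\FI^{u,T}\text{ percolates}\}.
\]

The dependence on $T$ is less clear, since longer fibers are also fewer. Bowen \cite{Bow} proved percolation for large $T$ on non-amenable groups. Procaccia, Ye and Zhang \cite{PYZ} proved that on the standard lattice $\Z^d$, $d\ge3$, there is percolation for large $T$ and none for small $T$. They asked whether a single critical value $T_c(u)$ separates the two phases. Cai, Xiong and Zhang \cite{CXZ} showed that the law of FRI is not monotone in $T$, but their simulations support the existence of $T_c$, and Cai and Zhang \cite{CZ1} proved it for large $u$. On the same lattice, $u_c$ is continuous \cite{CPZ}, and as $T\to\infty$ it has order $T^{-1/2}$, $T^{-1}\log T$ and $T^{-1}$ for $d=3$, $d=4$ and $d\ge5$ respectively \cite{CZ2}. See also \cite{Asy} for $d=3$.

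We prove that in Bowen's setting of general Cayley graphs the answer is negative, already for the groups $\Z^d$ and for free groups.

\begin{theorem}[Multiple Phase Transitions]\label{main1}
Let $\Gamma$ be a finitely generated group containing $\Z^2$ or the free group $F_2$, and let $k\ge1$. There are a Cayley graph of $\Gamma$, an intensity $u>0$ and lengths $T_1<T_2<\dots<T_{2k+1}$ such that $\FI^{u,T_i}$ percolates if and only if $i$ is even.
\end{theorem}

To prove this we compute the critical curve of a general walk. Let $\pi_T$ be the law of the endpoint of a fiber started at $o$, and put
\[
\beta(T)=\sum_{x\in\Gamma}\pi_T(x)^2 .
\]
This is the probability that two independent fibers from $o$ end at the same vertex. For $N\ge2$, we say that $\mu$ has \emph{size at most $N$} in either of the following cases.
\begin{enumerate}[(a)]
\item $\Gamma=\Z^d$ with $d\ge2$, each $g$ in the support satisfies $\|g\|_1\le N$ and $\mu(g)\ge1/N$, and each coordinate vector is a sum of at most $N$ elements of the support.
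\item $\Gamma$ is torsion-free and non-amenable, and the spectral gap of $\mu$ on $\ell^2(\Gamma)$ is at least $1/N$.
\end{enumerate}
Every walk on one of these groups has finite size. In case (b) this is Kesten's theorem \cite{Kes}.

\begin{theorem}[Critical Intensity]\label{main2}
For every walk of size at most $N$ and every $T\ge1$,
\[
\tfrac1{128}\,(T+1)\beta(T)\ \le\ u_c(T)\ \le\ C\,(T+1)\beta(T)\,\log(NT).
\]
The constant $C$ depends only on $d$ in case {\rm(a)} and is absolute in case {\rm(b)}. The lower bound holds for every walk on every group.
\end{theorem}

For the standard lattice, $(T+1)\beta(T)$ has the orders found in \cite{CZ2}. What is new is the uniformity in the walk, which allows us to describe all possible phase diagrams. Call $f:[0,1]\to\mathbb R$ a \emph{limiting critical curve} of $\Gamma$ if there are $K<\infty$, numbers $M_n\to\infty$ and $1\le T_n\le M_n^K$, and Cayley graphs of $\Gamma$ whose simple random walks have size at most $M_n^K$, such that their critical curves $u_c^{(n)}$ satisfy
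\[
\frac{u_c^{(n)}(T_nM_n^t)}{u_c^{(n)}(T_n)}=M_n^{f(t)+o(1)}\qquad\text{for each }t\in[0,1].
\]

\begin{theorem}[Critical Curves]\label{main3}
Let $\Gamma$ be $\Z^d$ with $d\ge2$, or a finitely generated torsion-free non-amenable group. Then $f$ is a limiting critical curve of $\Gamma$ if and only if $f(0)=0$ and
\[
-1\le\frac{f(t')-f(t)}{t'-t}\le\frac12\qquad\text{for all }0\le t<t'\le1 .
\]
\end{theorem}

Several transitions also occur on the nearest-neighbor lattice once the directions have unequal weights.

\begin{corollary}\label{aniso}
On $\Z^d$, $d\ge3$, let $\mu(\pm e_1)=(1-\eta)/2$ and $\mu(\pm e_i)=\eta/(2d-2)$ for $i\ge2$. If $\eta>0$ is small enough and $u=\eta^{-1/4}$, then $\FI^{u,T}$ does not percolate for small $T$, percolates at $T=1$, does not percolate at $T=1/\eta$, and percolates for all large $T$.
\end{corollary}

\begin{remark}
We do not settle the question of \cite{PYZ} for the isotropic nearest-neighbor walk. Our results show that a positive answer there cannot follow from an argument valid for all Cayley graphs of $\Z^d$, or for all symmetric nearest-neighbor walks.
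\end{remark}

The mechanism is as follows. While the walk is effectively one-dimensional, the number of fibers passing a given point is of order $u/\sqrt T$, so longer fibers leave more gaps. When the fibers become long enough to use a rare family of longer steps, the trend reverses. A generating set with many scales makes the two regimes alternate.

Most of the work goes into the upper bound of Theorem \ref{main2}. In Section \ref{sec paths} we prove a lower bound, with absolute constants, on the intensity of fibers that join a cluster to other clusters. We define good boxes in Section \ref{sec good def} and show that they are likely in Section \ref{sec good high}. Section \ref{sec super} contains the renormalization on $\Z^d$ and a mass transport argument for non-amenable groups. The lower bound is in Section \ref{sec sub}, and the remaining results are proved in Section \ref{sec curve}.

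Several ideas come from earlier work. Counting components while edges are sprinkled is in the spirit of Karger \cite{Kar} and Benjamini and Tassion \cite{BT}, and our use of non-amenability follows \cite{BLPS}. Bounding the number of almost periods by sumset growth goes back to Hal\'asz \cite{Hal}. Lemma \ref{Dbeta} is a case of the potential theory of multiparameter processes \cite{FS,Kho}. First moment bounds like that of Section \ref{sec sub} are standard for such models, see \cite{CZ2,RR}.

\subsection{Open problems}
We expect that the factor $\log(NT)$ in Theorem \ref{main2} can be replaced by $\log N$, and that a similar bound holds on every torsion-free non-cyclic group. Section \ref{sec paths} applies in that generality, but our ways of passing from large clusters to infinite ones do not. It would also be interesting to know whether a single Cayley graph can have infinitely many transitions at a fixed intensity.

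\section{Preliminaries on Finitary Random Interlacements}\label{sec prelim}

Put $s=T/(T+1)$. A path $w=(X_0,\dots,X_n)$ has length $|w|=n$ and range $\{X_0,\dots,X_n\}$. The law $P_x$ of a fiber from $x$ gives a path with $X_0=x$ the mass
\[
(1-s)s^{n}\prod_{i=1}^n\mu(X_{i-1}^{-1}X_i).
\]
Let $\nu=\sum_xP_x$. This measure is invariant under left translations and under reversal of paths.

\begin{definition}
FRI is the Poisson point process with intensity $\lambda\nu$, where $\lambda=u/(T+1)$. We write $\FI^{u,T}$ both for this process and for the graph of edges that its paths cross.
\end{definition}

Let $\sP f(x)=\sum_g\mu(g)f(xg)$, $\Delta=I-\sP$ and $\cE(f)=\langle f,\Delta f\rangle$. The spectral gap is the bottom of the spectrum of $\Delta$. Since $\pi_T=(I+T\Delta)^{-1}\delta_o$,
\begin{equation}\label{spectral}
\beta(T)=\langle\delta_o,(I+T\Delta)^{-2}\delta_o\rangle .
\end{equation}
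We write $c,C$ for positive constants that may change from line to line. They are absolute in Sections \ref{sec prelim} and \ref{sec paths}.

\subsection{Facts about capacity}
Let $R,R'$ be the ranges of two independent fibers $w=(X_i)$ and $w'=(X'_j)$ from $o$. For a finite set $B$ define
\[
\capa_T(B)=\nu(\text{paths meeting }B)=E|BR^{-1}|,\qquad D=D(T)=E\capa_T(R')=E|R'R^{-1}| .
\]
Note that $1\le D\le(T+1)^2$.

\begin{lemma}\label{moments}
We have $E[\capa_T(R)^2]\le2D^2$ and $E|R'R^{-1}|^2\le4D^2$.
\end{lemma}

\begin{proof}
Let $F$ be a monotone, subadditive, left-invariant set function with $F(\emptyset)=0$. Let $\xi_i$ be the increase of $F$ when $X_i$ is added to $\{X_j:j<i\}$. Then $\sum_{j\ge i}\xi_j\le F(\{X_j:j\ge i\})$. Given $|w|\ge i$ and the first $i$ steps, the right side has the law of $F(R)$. Therefore
\[
E[F(R)^2]\le2E\sum_i\xi_i\sum_{j\ge i}\xi_j\le2\,(EF(R))^2 .
\]
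Taking $F=\capa_T$ gives the first claim. Taking $F(A)=|R'A^{-1}|$ for fixed $R'$ gives $E|R'R^{-1}|^2\le2E[\capa_T(R')^2]$.
\end{proof}

\begin{lemma}\label{Dbeta}
We have $1/4\le D(T)\beta(T)\le64$.
\end{lemma}

\begin{proof}
Let $\mathcal N_x$ count the pairs $(i,j)$ with $X'_j=xX_i$. The expected number of visits of a fiber to $y$ is $(T+1)\pi_T(y)$, so $E\mathcal N_o=(T+1)^2\beta$. The sum $\sum_x\mathcal N_x^2$ counts quadruples with $X_i^{-1}X_{i'}=(X'_j)^{-1}X'_{j'}$. The expected number of pairs $(i,i')$ with $X_i^{-1}X_{i'}=y$ is at most $2(T+1)^2\pi_T(y)$. Hence
\[
E\sum_x\mathcal N_x^2\le4(T+1)^4\beta .
\]
Since $E\sum_x\mathcal N_x=(T+1)^2$ and $\{x:\mathcal N_x>0\}=R'R^{-1}$, the Cauchy--Schwarz inequality gives the lower bound.

For the upper bound, let $Y_{ij}$ be the conditional expectation of $\mathcal N_x$ given $w$ up to time $i$ and $w'$ up to time $j$. Cairoli's inequality, which is Doob's $L^2$ inequality applied in each parameter \cite{Kho}, says that $E\sup_{i,j}Y_{ij}^2\le16E\mathcal N_x^2$. If both fibers are alive at these times and $X'_j=xX_i$, then $Y_{ij}\ge E\mathcal N_o$. Thus $P(\mathcal N_x>0)(T+1)^4\beta^2\le16E\mathcal N_x^2$. Now sum over $x$.
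\end{proof}

\begin{lemma}\label{cyclic}
Let $g\in\Gamma$ have infinite order. Suppose that $\mu=\mu'+\mu''$ is a sum of symmetric nonnegative measures, where $\mu'$ is supported on the powers of $g$ and $\mu''(\Gamma)\le K/T$. With $\psi(\theta)=\sum_{a\in\Z}\mu'(g^a)(1-\cos2\pi a\theta)$,
\[
(1+2K)^{-2}\int_0^1\frac{d\theta}{(1+T\psi)^2}\le\beta(T)\le\int_0^1\frac{d\theta}{(1+T\psi)^2}.
\]
\end{lemma}

\begin{proof}
Let $\Delta'$ be the part of $\Delta$ coming from $\mu'$. Then $I+T\Delta'\le I+T\Delta\le(1+2K)(I+T\Delta')$, and taking inverses reverses these inequalities. On operators commuting with left translations, $\tr X=\langle\delta_o,X\delta_o\rangle$ is a positive trace, so $0\le X\le Y$ implies $\tr X^2\le\tr XY\le\tr Y^2$. Finally, the integral equals $\tr(I+T\Delta')^{-2}$.
\end{proof}

\section{Good Paths and Connectors}\label{sec paths}

In this section $\Gamma$ is torsion-free and $T\ge1$. Then $s^T\le1/2$, so $P_o(|w|>8T)\le2^{-8}$.

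\subsection{Good paths}

\begin{lemma}\label{goodpaths}
There is a translation invariant family of paths of length at most $8T$, called \emph{good}, such that $P_o(w\text{ is good})\ge1/8$ and, for every good path $w$,
\[
\nu(\text{good paths meeting }w)\ge D/8 .
\]
\end{lemma}

\begin{proof}
The kernel $\kappa(w,w')=|R'R^{-1}|$ is symmetric, and it counts the translates of $w'$ that meet $w$. Let $\mathcal G$ be the finite set of paths from $o$ with length at most $8T$. By Lemma \ref{moments} and Cauchy--Schwarz, $E[\kappa;\,w,w'\in\mathcal G]\ge D/2$. As long as some $w\in\mathcal G$ satisfies $\sum_{w'\in\mathcal G}P_o(w')\kappa(w,w')<D/8$, delete it from $\mathcal G$. This lowers the expectation by at most $P_o(w)D/4$. So at the end
\[
D/4\le E[\kappa;\,w,w'\in\mathcal G]\le2D\,P_o(\mathcal G).
\]
The good paths are the translates of the remaining elements of $\mathcal G$.
\end{proof}

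\subsection{An isoperimetric inequality}
Let $p(g)=P_o(X_{|w|}=g,\ |w|\le8T)$. We use Kemperman's theorem \cite{Kem}: finite nonempty subsets of a torsion-free group satisfy $|AB|\ge|A|+|B|-1$.

\begin{lemma}\label{iso}
Every finite set $U\subset\Gamma$ satisfies $\sum_gp(g)|Ug\setminus U|\ge c\min\{|U|,D\}$.
\end{lemma}

\begin{proof}
Assume $U\ne\emptyset$. The function $\delta(g)=|Ug\setminus U|$ is symmetric and subadditive, and $\delta(g)\ge1$ for $g\ne o$. Let $H_r=\{g:\delta(g)\le r\}$. Since $\sum_g|Ug\cap U|=|U|^2$, we have $|H_{|U|/2}|\le2|U|$. For $0<r\le|U|/2$ and $j=\lfloor|U|/(2r)\rfloor$, the product of $j$ copies of $H_r$ lies in $H_{|U|/2}$. Kemperman's theorem gives $j(|H_r|-1)\le2|U|$, and so
\begin{equation}\label{periods}
|H_r|\le8r+1\qquad\text{for }0<r\le|U|/2 .
\end{equation}

Put $r=256\sum_gp(g)\delta(g)$. As $\mu(g)\le1/2$ for all $g$ and $P_o(|w|\ge1)\ge1/2$, a fiber ends away from $o$ with probability at least $1/4$. Hence $r\ge63$. We are done if $r>|U|/8$, so suppose otherwise.

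By Markov's inequality, $P_o(\delta(X_{|w|})>r)\le2^{-7}$. Stop the fiber at the first time $i$ with $\delta(X_i)>2r$. Its remaining part is a fresh fiber, so $\delta(X_{|w|})>r$ with conditional probability at least $1-2^{-7}$. Thus $P_o(R\not\subset H_{2r})\le1/127$. With probability at least $1-2/127$ we therefore have $R'R^{-1}\subset H_{4r}$, and then $|R'R^{-1}|\le33r$ by \eqref{periods}. On the other hand, Lemma \ref{moments} and the Paley--Zygmund inequality give $P(|R'R^{-1}|>D/2)\ge1/16$. The two events intersect, so $r\ge D/66$.
\end{proof}

\subsection{Connectors}
A \emph{connector} is a path of length at most $24T$. Given a finite nonempty set $A$ and a set $A'$, write
\[
a(x)=P_x(w\text{ is good and meets }A),\qquad b(x)=P_x(w\text{ is good and meets }A'),
\]
and let $U=\{x:a(x)\ge1/32\}$. This set is finite and contains $A$. For $W\subset\Gamma$ define
\[
Q_W(A)=\sum_{x\in W\setminus U}a(x)+\sum_gp(g)\,\big|\{x\in U\cap W:xg\notin U\}\big| .
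\]

\begin{lemma}\label{contact}
Suppose that $a+b\ge1/16$ outside a set $\Bad\subset\Gamma$. Then the connectors that meet each of $A$, $A'$ and $W$ have $\nu$-measure at least
\[
2^{-17}Q_W(A)-\sum_{x\in W}a(x)\Big(\ind_{\Bad}(x)+\sum_gp(g)\ind_{\Bad}(xg)\Big).
\]
Moreover, if $A$ contains the range of a good path, then $Q_\Gamma(A)\ge cD$.
\end{lemma}

\begin{proof}
Call this measure $J$. Take a good path $w_1$ from $x\in W$ that meets $A$, a path $w_0$ from $x$ to some $y$ with $|w_0|\le8T$, and a good path $w_2$ from $y$ that meets $A'$. The reversal of $w_1$, followed by $w_0$ and $w_2$, is a connector $w$ counted in $J$, and
\[
P_x(w_1)P_x(w_0)P_y(w_2)=(T+1)^{-2}\nu(w).
\]
Each $w$ arises in at most $(8T+1)^2$ ways. Together with the same argument without $w_0$, this gives
\[
\sum_{x\in W}\sum_ga(x)p(g)b(xg)\le64J,\qquad\sum_{x\in W}a(x)b(x)\le8J .
\]
Outside $U$ we have $b\ge(1-\ind_{\Bad})/32$. Insert this in the terms with $x\in U$, $xg\notin U$ of the first sum and in the terms with $x\notin U$ of the second. Adding the two inequalities proves the first claim.

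If $A$ contains the range of a good path, then $\sum_xa(x)\ge D/8$ by Lemma \ref{goodpaths}. So either $\sum_{x\notin U}a(x)\ge D/16$, or $|U|\ge D/16$ and Lemma \ref{iso} applies.
\end{proof}

\subsection{Two layers}\label{layers}
We build FRI with $\lambda=\lambda_0+t_1$ from two independent layers. The first has intensity $\lambda_0\nu$, and its good fibers are called \emph{base fibers}. In the second, each path $w$ arrives at rate $\nu(w)$ during the time interval $[0,t_1]$, and we use only the connectors.

Join two base fibers if they share a vertex, or if a connector that has arrived by time $t$ meets both. A \emph{class} at time $t$ is the union of the ranges in a connected component of this relation. Classes are disjoint, each lies in one cluster of FRI, and an arriving connector merges exactly the classes it meets. Let
\[
\Bad=\{x:P_x(w\text{ is good and meets a base fiber})<1/16\}.
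\]
A fixed good path misses all base fibers with probability at most $e^{-\lambda_0D/8}$. Since $P_x(w\text{ is good})\ge1/8$, Markov's inequality gives
\begin{equation}\label{bad}
P(x\in\Bad)\le16e^{-\lambda_0D/8}.
\end{equation}
Lemma \ref{contact} applies with this set $\Bad$ when $A$ is a class and $A'$ is the union of the other classes.

\section{Definition of Good Boxes}\label{sec good def}

In Sections \ref{sec good def} and \ref{sec good high} we are in case (a), and constants may depend on $d$. Let $B(x,r)$ be the $\ell^1$ ball of radius $r$ around $x$, and $B(r)=B(0,r)$. For a large constant $C_1\ge256d$, set
\[
n=\lceil C_1T^3N^2\rceil,\qquad m=n^3,\qquad L=2m\lceil(d+2)\log m\rceil .
\]
Connectors and good paths have diameter at most $24TN\le n$. We take
\begin{equation}\label{choice}
\lambda_0=\frac{8(d+2)\log m}{D},\qquad t_1=\frac{2L}{c_1Dm},
\end{equation}
where $c_1$ is the constant in \eqref{drift} below. Thus $\lambda_0+t_1\le C\log(NT)/D$.

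\begin{definition}\label{good def}
The box $B(z,L)$ is \emph{good} if the following two conditions hold.
\begin{enumerate}
\item $B(z,2L+4m)$ does not meet $\Bad$.
\item Every base fiber meeting $B(z,L)$ is connected to a base fiber meeting $B(z,m)$, through fibers of the two layers that start in $B(z,3L)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{local}
Both conditions depend only on fibers starting in $B(z,3L)$. Condition (1) implies that some base fiber meets $B(z,m)$.
\end{remark}

\section{$B(L)$ is good with High Probability}\label{sec good high}

\begin{proposition}\label{good}
The probability that $B(L)$ is not good is at most $Cm^{-2}(\log m)^d$.
\end{proposition}

\subsection{Condition (1)}
By \eqref{bad} and \eqref{choice}, condition (1) fails with probability at most $16|B(3L)|m^{-(d+2)}$, which is small enough. For the rest of the section we fix a first layer satisfying (1).

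\subsection{Connectors leaving a class}
We form classes using only the fibers that start in $B(3L)$. This does not change $\Bad$ inside $B(2L+4m)$. Let $r(A)=\min_{x\in A}\|x\|_1$. A connector is \emph{useful} for the class $A$ if it meets $A$ and another class, and lies in $B(r(A)+4m)$.

\begin{lemma}\label{useful}
If $m<r(A)\le2L$, then the useful connectors for $A$ have $\nu$-measure at least $cD$.
\end{lemma}

\begin{proof}
Choose $x_0\in A$ with $\|x_0\|_1=r(A)$, and apply Lemma \ref{contact} with $W=B(x_0,3m)$. The subtracted term vanishes by condition (1), and all the connectors counted there are useful. It suffices to show that $Q_W(A)\ge cD$. If $A\subset B(x_0,m)$, then $a$ is supported in $W$, and this is the second claim of Lemma \ref{contact}.

Suppose that $A\not\subset B(x_0,m)$. We claim that at least $n/8$ oriented nearest-neighbor edges in $B(x_0,2m)$ lead from $U$ to its complement. Any two points of $A$ are joined by a chain in $A$ with gaps at most $n$. So for $1\le i\le n/7$ there is $x_i\in A$ with
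\[
6in^2\le\|x_i-x_0\|_1\le6in^2+n .
\]
The balls $B(x_i,n^2)$ are disjoint and their centers lie in $U$. If none of them is contained in $U$, each supplies an edge and the claim holds.

Otherwise $B(x_i,n^2)\subset U$ for some $i$. Let $y$ be the point at distance $m$ from $x_0$ on a geodesic from $x_0$ to $0$. The ball $B(y,n^2)$ is at distance at least $m-n^2>n$ from $A$, so it is disjoint from $U$. Join $x_i$ to $y$ by a lattice path of length at most $2m$ in $B(x_0,m)$. Each of its translates by a vector of $B(n^2)$ contains an edge from $U$ to the complement. There are at least $n^4$ translates, and an edge belongs to at most $2m$ of them. This gives at least $n/2$ edges and proves the claim.

Write each of the $2d$ unit vectors as a sum of at most $N$ steps in the support of $\mu$. Every edge in the claim then produces a pair $(x,g)$ with $x\in U\cap W$, $\mu(g)>0$ and $x+g\notin U$. A given pair is produced by at most $2dN$ edges, and $p(g)\ge(1-s)s\mu(g)\ge1/(4TN)$. Hence
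\[
Q_W(A)\ge\frac{n}{64dTN^2}\ge4T^2\ge D.\qedhere
\]
\end{proof}

\subsection{Condition (2)}
Give a class the weight $\varphi(A)=e^{-r(A)/m}\ind_{\{r(A)>m\}}$, and let $Z_t$ be the total weight at time $t$. There are at most $|B(4L)|$ classes, since they are disjoint subsets of $B(4L)$.

Suppose that a connector meets the classes $A_1,\dots,A_j$, where $r(A_1)\le\dots\le r(A_j)$. Its arrival lowers $Z$ by $\sum_{i\ge2}\varphi(A_i)$. If it is useful for $A_1$, then $\varphi(A_1)\le e^4\varphi(A_2)$. So the decrease is at least $(1+e^4)^{-1}$ times the total weight of the classes for which the connector is useful. Classes with $r(A)>2L$ have total weight at most $|B(4L)|e^{-2L/m}$. By Lemma \ref{useful}, there is an absolute constant $c_1>0$ such that
\begin{equation}\label{drift}
\frac{d}{dt}EZ_t\le-c_1D\Big(EZ_t-|B(4L)|e^{-2L/m}\Big).
\end{equation}
With $Z_0\le|B(4L)|$ and \eqref{choice}, this yields $EZ_{t_1}\le2|B(4L)|e^{-2L/m}$.

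If condition (2) fails, then some class at time $t_1$ has $m<r(A)\le L$, and so $Z_{t_1}\ge e^{-L/m}$. This has probability at most $2|B(4L)|e^{-L/m}\le Cm^{-2}(\log m)^d$. Proposition \ref{good} follows. \qed

\section{Supercritical Phase}\label{sec super}

We now prove the upper bound in Theorem \ref{main2}. By Lemma \ref{Dbeta}, it is enough to show that FRI percolates for some $\lambda\le C\log(NT)/D$.

\subsection{Renormalization on $\Z^d$}
For $v\in\Z^2\times\{0\}^{d-2}$, let $Y_v$ be the indicator that $B(Lv/2,L)$ is good. By Remark \ref{local}, the field $(Y_v)$ is $12$-dependent. The theorem of Liggett, Schonmann and Stacey \cite{LSS} states that a field on $\Z^2$ with a given range of dependence dominates supercritical site percolation once its marginals are close enough to $1$. By Proposition \ref{good}, this is the case when $C_1$ is large in terms of $d$.

Hence there is an infinite self-avoiding path of good boxes, with centers $z_0,z_1,\dots$. Start from a base fiber meeting $B(z_0,m)$. Since $B(z_i,m)\subset B(z_{i+1},L)$, condition (2) shows inductively that its cluster contains a base fiber meeting $B(z_i,m)$ for every $i$. This cluster is infinite. \qed

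\subsection{Non-amenable groups}
Let $\gamma\ge1/N$ be the spectral gap, and note that $\gamma\le1$. For odd $j$ we have $I-\sP^j\ge\gamma I$. A fiber has odd length at most $8T$ with probability at least $1/3-2^{-8}\ge1/4$. Therefore
\[
\sum_gp(g)|Ug\setminus U|=\sum_{j\le8T}(1-s)s^j\langle\ind_U,(I-\sP^j)\ind_U\rangle\ge\gamma|U|/4 .
\]
For a finite class $A$, write $a_A$ for the function $a$. The last display and Lemma \ref{contact} give
\begin{equation}\label{Qnonamenable}
Q_\Gamma(A)\ge c\Big(D+\gamma\sum_xa_A(x)\Big).
\end{equation}

Use the two layers of Subsection \ref{layers}, and suppose that all clusters at time $t_1$ are finite almost surely. For an equivariant nonnegative function $F$ of the classes, define its density by
\[
[F]=E\big[F(A_o)/|A_o|\big],
\]
where $A_o$ is the class containing $o$, and the ratio is zero if there is none. The mass transport principle \cite{BLPS} gives $[\sum_xG(A,x)]=E\sum_AG(A,o)$ for equivariant $G\ge0$.

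Let $z(t)=[1]\le1$ be the density of classes at time $t$. Let $J(A)$ be the $\nu$-measure of the connectors meeting $A$ and another class. A class takes part in a merger during $(t,t+h]$ with conditional probability $1-e^{-hJ(A)}$, and each resulting class absorbs at least two participants. By mass transport,
\[
z(t)-z(t+h)\ge\tfrac12\big[1-e^{-hJ}\big].
\]
By Fatou's lemma, the decreasing function $z$ satisfies $-z'\ge[J]/2$ almost everywhere.

A good path meets at most $8T+1$ classes, so $\sum_Aa_A(o)\le9T$. Also $\sum_Aa_A(o)\ge1/16$ when $o\notin\Bad$. Lemma \ref{contact} with $W=\Gamma$, inequality \eqref{Qnonamenable} and mass transport give
\[
[J]\ge cDz+c\gamma P(o\notin\Bad)-18T\,P(o\in\Bad).
\]
Take $\lambda_0=C\log(NT)/D$ with $C$ large. By \eqref{bad}, we obtain $-z'\ge c(Dz+\gamma)$ almost everywhere. Integrating the derivative of the decreasing function $\log(Dz+\gamma)$ yields
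\[
\gamma\le Dz(t_1)+\gamma\le(D+1)e^{-cDt_1}.
\]
As $D\le4T^2$, this is impossible for $t_1=C'\log(NT)/D$ with $C'$ large. So FRI percolates at $\lambda=\lambda_0+t_1$. \qed

\section{Subcritical Phase}\label{sec sub}

Here $\Gamma$ and $\mu$ are arbitrary. Almost surely each fiber meets finitely many others. If $o$ lies in an infinite cluster, then for every $j$ there is a chain of $j$ distinct fibers, the first containing $o$ and each meeting the next. By the Mecke formula, the expected number of such chains is
\[
\lambda^jE\Big[|R_1|\prod_{i=1}^{j-1}|R_iR_{i+1}^{-1}|\Big],
\]
where the $R_i$ are independent copies of $R$. By Lemma \ref{moments}, the kernel $|R'R^{-1}|$ has Hilbert--Schmidt norm at most $2D$ on $L^2(P_o)$. The expectation above is therefore at most $\lambda^j(2D)^{j-1}(E|R|^2)^{1/2}$, which tends to zero if $2\lambda D<1$. With Lemma \ref{Dbeta},
\[
u_c(T)\ge\frac{T+1}{2D}\ge\frac{(T+1)\beta(T)}{128}.
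\]
This completes the proof of Theorem \ref{main2}. \qed

\begin{remark}\label{smallT}
Fibers of length zero can be left out of the chains. The remaining kernel has norm at most $E[(|w|+1)^2;|w|\ge1]$, which tends to zero with $T$. So for every $u$ there is no percolation when $T$ is small, as was shown for the standard lattice in \cite{PYZ}.
\end{remark}

\section{The Shape of the Critical Curve}\label{sec curve}

\subsection{The two extreme slopes}

\begin{proposition}\label{slopes}
For every walk on a torsion-free group and all $1\le T\le T'$,
\[
(T/T')^2\beta(T)\le\beta(T')\le C\,(T/T')^{1/2}\beta(T),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{spectral}. Put $\Lambda=T'/T$. By Lemma \ref{Dbeta}, the second is equivalent to $D(T')\ge c\sqrt\Lambda\,D(T)$.

For a finite nonempty set $B$, the function $h(x)=P_x(w\text{ meets }B)$ is summable, equals $1$ on $B$, and satisfies $(I+T\Delta)h=0$ off $B$. Hence it is the minimizer in
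\begin{equation}\label{variational}
\capa_T(B)=\min\{\|f\|_2^2+T\cE(f):f=1\text{ on }B\}.
\end{equation}
The minimum has the stated value because $\langle h,(I+T\Delta)h\rangle=\sum_x(I+T\Delta)h(x)=\sum_xh(x)$.

Let $f$ be the minimizer for $T'$, and put $\kappa=\min\{\capa_T(B),D(T)\}$. We claim that
\begin{equation}\label{capgrowth}
\capa_{T'}(B)\ge c\sqrt\Lambda\,\kappa .
\end{equation}
Testing \eqref{variational} with $(2f-1)^+$ gives $\kappa\le|\{f>1/2\}|+4T\cE(f)$. If $T\cE(f)\ge\kappa/8$, then $\capa_{T'}(B)\ge\Lambda\kappa/8$. Otherwise each finite set $\{f^2>t\}$ with $0<t<1/4$ has at least $\kappa/2$ points. Apply Lemma \ref{iso} at length $T$ to these sets and integrate over $t$. By Cauchy--Schwarz,
\[
c\kappa\le\sum_{g,x}p(g)\,|f(xg)^2-f(x)^2|\le2\|f\|_2\Big(\sum_{g,x}\pi_T(g)\,(f(xg)-f(x))^2\Big)^{1/2}\le2\|f\|_2\sqrt{2T\cE(f)} .
\]
The last step uses $I-\sP^j\le j\Delta$. Since $\capa_{T'}(B)=\|f\|_2^2+T'\cE(f)\ge2\|f\|_2\sqrt{T'\cE(f)}$, we get \eqref{capgrowth}.

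Now take for $B$ the range $R$ of a fiber of mean length $T$. It can be coupled inside a fiber of mean length $T'$, so $D(T')\ge E\capa_{T'}(R)$. By Lemma \ref{moments} and Paley--Zygmund, $\capa_T(R)\ge D(T)/2$ with probability at least $1/8$. The result follows from \eqref{capgrowth}.
\end{proof}

\subsection{Generating sets with many scales}
A \emph{zigzag} is a continuous function $f$ on $[0,1]$ with $f(0)=0$ for which there are points
\[
0=a_1<b_1<a_2<\dots<a_k<b_k<a_{k+1}=1
\]
such that $f$ has slope $-1$ on each $[a_j,b_j]$ and slope $1/2$ on each $[b_j,a_{j+1}]$. Fix a zigzag, a finite symmetric generating set $S_*\not\ni o$ of $\Gamma$, and an element $g$ of infinite order. In this subsection and the next, constants may depend on these choices, but not on the large integer $M$.

Let $\tau_0=1$ and $\tau_j=M^{6+a_j}$ for $1\le j\le k+1$. For $0\le j\le k$ define
\[
\sigma_j=M^{9+\frac32\sum_{1\le i\le j}(b_i-a_i)},\qquad m_j=\lceil M^9/\tau_j\rceil,\qquad q_j=(2k+3)\lceil\sigma_j\tau_j^{3/2}/M^9\rceil,
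\]
and
\[
\cA_j=\{\pm(j+1+iq_j):0\le i<m_j\}\subset\Z .
\]
The $2k+2$ progressions appearing here lie in distinct nonzero residue classes modulo $2k+3$. Our generating set is
\[
S=S_*\cup\{g^a:a\in\cA_0\cup\dots\cup\cA_k\}.
\]
Note that $|S|\asymp M^9$ and $m_jq_j\asymp\sigma_j\sqrt{\tau_j}\le M^{14}$. Thus the walk uses a step from $\cA_j$ about once in $\tau_j$ steps, and these steps contribute a variance of order $\sigma_j^2$ per unit time. If $\Gamma$ is as in Theorem \ref{main3}, the walk has size at most $M^{15}$ for large $M$. In case (b) this holds because its gap is at least $|S_*|/|S|$ times the gap for $S_*$.

\begin{proposition}\label{zigzag}
For simple random walk with generating set $S$, uniformly over $t\in[0,1]$ and $T=M^{6+t}$,
\[
(T+1)\beta(T)\asymp M^{f(t)-6}.
\]
\end{proposition}

\begin{proof}
Since $T\le M^7$, Lemma \ref{cyclic} gives $\beta(T)\asymp\int_0^1(1+T\psi)^{-2}d\theta$, where $\psi=\sum_{i=0}^k\psi_i$ and $\psi_i(\theta)=|S|^{-1}\sum_{a\in\cA_i}(1-\cos2\pi a\theta)$. Write $\|\theta\|$ for the distance to $\Z$. We have
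\begin{equation}\label{psi}
\frac c{\tau_i}\min\{1,m_i\|q_i\theta\|\}^2\le\psi_i(\theta)\le C\min\{\tau_i^{-1},\sigma_i^2\|\theta\|^2\}.
\end{equation}
The lower bound comes from summing the geometric series and using $|\sin\pi l\alpha|/|\sin\pi\alpha|\le l\,(1-c\min\{1,l\|\alpha\|\}^2)$ for integers $l\ge2$. Choose $1\le j\le k$ with $\tau_j\le T\le\tau_{j+1}$. We show that
\begin{equation}\label{betaorder}
\beta(T)\asymp\max\Big\{\frac1{\sigma_j\sqrt T},\ \frac{\tau_j^{3/2}}{\sigma_{j-1}T^2}\Big\}.
\end{equation}

If $1\le r\le\min\{T,\tau_{i+1}\}$ and $\|\theta\|\le1/(\sigma_i\sqrt r)$, then $\psi(\theta)\le C/r$ by \eqref{psi}. Hence $\beta(T)\ge c(r/T)^2/(\sigma_i\sqrt r)$. The choices $(i,r)=(j,T)$ and $(j-1,\tau_j)$ give the lower bound in \eqref{betaorder}.

For the upper bound, let $0\le i\le k$ and $r\ge\tau_i$. If $\psi(\theta)\le c_2/r$ for a small constant $c_2$, then \eqref{psi} forces
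\[
\|q_0\theta\|\le\varepsilon_0:=\frac1{M^9\sqrt r},\qquad\|q_i\theta\|\le\varepsilon:=\frac{\sqrt{\tau_i/r}}{m_i}.
\]
The map $\theta\mapsto q_0\theta$ preserves Lebesgue measure on the circle, and $q=q_i/q_0$ is an integer. So these two conditions define a set of measure at most $(2\varepsilon_0q+2)\cdot2\varepsilon/q$. As $\varepsilon_0q\le C\sigma_i\tau_iM^{-18}\le C$, we obtain
\begin{equation}\label{levels}
\Leb\{\psi\le c_2/r\}\le\frac C{\sigma_i\sqrt r}\qquad\text{for }r\ge\tau_i .
\end{equation}
Splitting the integral into dyadic levels of $\psi$,
\[
\beta(T)\le CT^{-2}+C\sum_{r=1,2,4,\dots}\min\{1,r/T\}^2\,\Leb\{\psi\le c_2/r\}.
\]
By \eqref{levels}, the terms with $r\ge\tau_j$ contribute at most $C/(\sigma_j\sqrt T)$. For $i<j$, those with $\tau_i\le r<\tau_{i+1}$ contribute at most $C\tau_{i+1}^{3/2}/(\sigma_iT^2)$. The ratio $\tau_{i+1}^{3/2}/\sigma_i$ equals $1$ at $i=0$ and increases with $i$. This proves \eqref{betaorder}.

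Finally put $\ell_j=\sum_{1\le i\le j}(b_i-a_i)$. After multiplication by $M^6T$, the two terms in \eqref{betaorder} are powers of $M$ with exponents
\[
\tfrac t2-\tfrac32\ell_j\qquad\text{and}\qquad\tfrac t2-\tfrac32(\ell_{j-1}+t-a_j).
\]
For $t\in[a_j,a_{j+1}]$, the larger of these is $f(t)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main3}]
Along a sequence in the definition of a limiting critical curve, the logarithm in Theorem \ref{main2} is $M_n^{o(1)}$. Thus Proposition \ref{slopes} shows that the conditions on $f$ are necessary.

Conversely, let $f$ satisfy them. For $0<\varepsilon<1$, the difference quotients of $(1-\varepsilon)f$ lie strictly between $-1$ and $1/2$. So for every $k$ there is a zigzag agreeing with $(1-\varepsilon)f$ at the points $a_j=(j-1)/k$. It follows that $f$ is a uniform limit of zigzags $f_n$. By Proposition \ref{zigzag} and Theorem \ref{main2}, we can choose $M_n\ge n$ and a Cayley graph whose walk has size at most $M_n^{15}$, such that
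\[
M_n^{f_n(t)-6-1/n}\le u_c(M_n^{6+t})\le M_n^{f_n(t)-6+1/n}\qquad\text{for all }t\in[0,1].
\]
Take $T_n=M_n^6$ and $K=15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $H\le\Gamma$ be isomorphic to $\Z^2$ or $F_2$. Choose $S_*$ to contain the standard generators of $H$, and let $g$ be one of them. Use the zigzag with $a_j=(j-1)/k$ and $b_j=a_j+1/(3k)$, so that $f(a_j)=0$ and $f(b_j)=-1/(3k)$. For $T=M^{6+t}$ and large $M$, we claim that the Cayley graph of $(\Gamma,S)$ satisfies
\begin{equation}\label{final}
cM^{f(t)-6}\le u_c(T)\le CM^{f(t)-6}\log M .
\end{equation}
The lower bound follows from Proposition \ref{zigzag} and Section \ref{sec sub}.

For the upper bound, keep only the fibers contained in $H$. Such a path has intensity $u(1-s)^2(s/|S|)^{|w|}$. These fibers therefore form FRI on the Cayley graph of $(H,S\cap H)$, with parameters $\tilde u$ and $\tilde T$ given by
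\[
\tilde s=\frac{\tilde T}{\tilde T+1}=s\,\frac{|S\cap H|}{|S|},\qquad\tilde u(1-\tilde s)^2=u(1-s)^2 .
\]
Since $|S\setminus H|\le|S_*|$ and $T\le M^7$, we have $1-s\le1-\tilde s\le2(1-s)$ for large $M$. Hence $\tilde u\ge u/4$ and $T/3\le\tilde T\le T$. The set $S\cap H$ is our construction for $H$, started from $S_*\cap H$. Applying Theorem \ref{main2} and Propositions \ref{slopes} and \ref{zigzag} in $H$, we see that these fibers percolate once $\tilde u>CM^{f(t)-6}\log M$. This proves \eqref{final}.

Now let $u=M^{-6-1/(6k)}$, $T_{2j-1}=M^{6+a_j}$ and $T_{2j}=M^{6+b_j}$. For large $M$, \eqref{final} gives $u<u_c(T_i)$ for odd $i$ and $u>u_c(T_i)$ for even $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aniso}]
For $\eta\le1/2$ the walk has size at most $2d/\eta$. Lemma \ref{cyclic} with $g=e_1$ gives $\beta(T)\asymp T^{-1/2}$ for $1\le T\le1/\eta$, uniformly in $\eta$. By Theorem \ref{main2},
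\[
u_c(1)\le C\log(1/\eta),\qquad u_c(1/\eta)\ge c\eta^{-1/2}.
\]
For small $\eta$, the intensity $\eta^{-1/4}$ lies strictly between these two bounds. For fixed $\eta$, the Fourier transform in \eqref{spectral} gives
\[
\beta(T)\le\int_{[-1/2,1/2]^d}(1+c\eta T|\theta|^2)^{-2}\,d\theta\le C(\eta T)^{-3/2}.
\]
Thus $u_c(T)\to0$ as $T\to\infty$, again by Theorem \ref{main2}. Small $T$ is covered by Remark \ref{smallT}.
\end{proof}

\end{document}
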